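\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Schur}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Soc}{Socle}
\DeclareMathOperator{\Hom}{Hom}
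\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\title[Socle degrees for local cohomology modules]{Socle degrees for local cohomology modules of determinantal, Pfaffian and arbitrary thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the coordinate ring of a space of generic or skew-symmetric complex matrices. For every $\GL$-invariant ideal $I$ we decompose the modules $\Ext^\bullet_S(S/I,S)$ into multiplicity-free $S$-modules and find their minimal generators. This gives all socle degrees of $H^j_\fm(S/I^t)$ for minors and Pfaffians of any size, extending a theorem of Li and Perlman. We also settle Wenliang Zhang's question on linear lower bounds for socle degrees. In $N$ variables over an algebraically closed field, such a bound exists for every homogeneous ideal exactly when $j\leq 2$ or $j\geq N-1$. Moreover, no fixed power of $t$ bounds the socle degrees of all ideals.
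\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring in $N$ variables over a field, with homogeneous maximal ideal $\fm$, and let $I$ be a homogeneous ideal. The top degree of $H^j_\fm(S/I^t)$ is bounded by a linear function of $t$ \cite{CHT,Kod}. This module need not have a lowest degree, but its socle does, and Zhang \cite{Zhang} asked whether that degree is also linearly bounded.

\begin{question}\label{zhang}
Given $I$ and $j$, is there a constant $C$ such that $\Soc(H^j_\fm(S/I^t))_d=0$ for all $t\geq 1$ and all $d<-Ct$?
\end{question}

Building on \cite{BBLSZ,DM}, Zhang gave a positive answer under hypotheses of local complete intersection type. Li and Perlman \cite[Theorem 1.2]{LP} computed the socle degrees for maximal minors and sub-maximal Pfaffians. We compute them for all minors and Pfaffians, and we answer Question \ref{zhang} in general. The determinantal results concern two settings:
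\begin{enumerate}
\item $S=\Sym(\CC^m\otimes\CC^n)$ with $m\geq n$, the group is $\GL=\GL_m\times\GL_n$, and $I_p$ is the ideal of $p\times p$ minors. We set $\theta=1$.
\item $S=\Sym(\bigwedge^2\CC^m)$ with $n=\lfloor m/2\rfloor$, the group is $\GL=\GL_m$, and $I_p$ is the ideal of $2p\times 2p$ Pfaffians. We set $\theta=2$.
\end{enumerate}
We call the setting \emph{balanced} if $m=\theta n$, and \emph{unbalanced} otherwise.

A \emph{type} is a sequence of integers $\tau=(s;k_1,\dots,k_r)$ with $0\leq s<k_1<\dots<k_r=n$, where we require $s=0$ in the balanced case. Its \emph{level} is $l=n-r$. We put $k_0=s$, $a_i=k_i-k_{i-1}$, and
\[
j(\tau)=\theta(m-\theta n)s+\sum_{c\in\{1,\dots,n\}\setminus\{k_1,\dots,k_r\}}\bigl(2\theta(n-c)+1\bigr).
\]
A vector $y\in\ZZ^r_{\geq0}$ is \emph{admissible} for $\tau$ if $y_i-y_{i-1}\geq\theta(a_i-1)$ for $2\leq i\leq r$ and, in the unbalanced case, also $y_1\geq\theta(a_1-1)$. We write $|y|=\sum y_i$ and
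\[
d(\tau,y)=\sum_{i=1}^r a_i\bigl(y_i-\theta(k_i-i-s)\bigr)-ms .
\]

\begin{theorem}\label{main}
Let $1\leq p\leq n$ and $t\geq1$. The space of minimal generators of $\Ext^{N-j}_S(S/I_p^t,S)$ is a direct sum of irreducible representations, one for each type $\tau$ with $j(\tau)=j$ and each admissible $y$ with
\begin{equation}\label{powercond}
|y|=(p-l)t-1\quad\text{and}\quad y_r\leq t-1 .
\end{equation}
This summand has degree $-N-d(\tau,y)$, and its dual contributes to $\Soc(H^j_\fm(S/I_p^t))$ in degree $d(\tau,y)$. The same holds for the symbolic power $I_p^{(t)}$ if one keeps only the types of level $l=p-1$.
\end{theorem}

The highest weights are given in \eqref{minweight}. For $p=n$, condition \eqref{powercond} forces $r=1$ and $y=(t-1)$, and in the unbalanced case we recover \cite[Theorem 1.2]{LP}. In general we obtain the following answer to Question \ref{zhang}.

\begin{corollary}\label{cor}
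Let $J_t=I_p^t$ for all $t$, or $J_t=I_p^{(t)}$ for all $t$.
\begin{enumerate}
\item For all $j$ and $t$, the socle of $H^j_\fm(S/J_t)$ lies in degrees $\geq t-1-m(p-1)$. If $I_p$ is not principal, this bound is attained for every $t$ when $j=\dim S/I_p$.
\item If $p<n$, then either $H^j_\fm(S/J_t)=0$ for all $t$, or its lowest socle degree is $\gamma t+O(1)$ as $t\to\infty$, where $\gamma\geq1$ is the rational number given by \eqref{slope}.
\end{enumerate}
\end{corollary}

For $p<n$ the socle can occupy many degrees, and $\gamma$ need not be an integer.

\begin{example}
Take the $2\times2$ minors of a $3\times3$ matrix and $j=3$. The only type is $\tau=(0;1,3)$. The conditions on $y$ are $0\leq y_1<y_2$ and $y_1+y_2=t-1$, and $d(\tau,y)=t-3+y_2$. So for $t\geq2$ the socle of $H^3_\fm(S/I_2^t)$ has one irreducible summand in each of the degrees $\lceil 3t/2\rceil-3,\dots,2t-4$.
\end{example}

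Theorem \ref{main} follows from a description of the module structure for all invariant ideals.

\begin{theorem}[Theorem \ref{structure}, Corollary \ref{gens}]
Let $I\neq0$ be a $\GL$-invariant ideal. Then $\Ext^{N-j}_S(S/I,S)$ is a direct sum of explicit multiplicity-free $S$-modules $M_\tau(I)$, indexed by the types with $j(\tau)=j$. In each of them, the component of weight $\lambda$ generates the component of weight $\mu$ if and only if $\lambda\leq\mu$. The socle of $H^j_\fm(S/I)$ lies in degrees $\geq-m(n-1)$.
\end{theorem}

These Ext modules were computed as representations by Raicu \cite{R18} and Perlman \cite{P21}, following \cite{RWW,RW14,RW16}. Li and Perlman found the $S$-module structure of the simple equivariant $\mathcal D$-modules. They point out two obstacles to treating smaller minors \cite[Remark 3.9]{LP}: the Ext modules need not embed in local cohomology, and local cohomology need not be multiplicity-free. The decomposition above removes both.

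For arbitrary ideals the answer to Question \ref{zhang} is negative, and we determine exactly where it fails.

\begin{theorem}\label{range}
Let $\kk$ be algebraically closed, let $S=\kk[x_1,\dots,x_N]$, and let $0\leq j\leq N$.
\begin{enumerate}
\item If $j\leq2$ or $j\geq N-1$, then Question \ref{zhang} has a positive answer for every homogeneous ideal.
\item If $3\leq j\leq N-2$, then there is a homogeneous prime $\fp$ such that $H^j_\fm(S/\fp^t)$ has a nonzero socle element of degree at most $-\frac43t^2+O(t)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{anypower}
Let $\kk$ be algebraically closed and $g\geq2$. There are a polynomial ring $S$ over $\kk$, a homogeneous ideal $I$, an index $j$ and a constant $\gamma>0$ such that, for all $t\gg0$, the module $H^j_\fm(S/I^t)$ has a nonzero socle element of degree at most $-\gamma t^{g+1}$.
\end{theorem}

For each fixed ideal some polynomial bound does hold (Remark \ref{polybound}). The closest earlier work on this side is that of H\`a and Trung \cite{HT}, who construct a prime ideal in five variables whose \emph{symbolic} powers have regularity $\frac43t^2+O(t)$. The proof of Theorem \ref{range}(2) uses their elliptic surface and their self-intersection estimate. We use a different curve and apply the estimate to the canonical modules of \emph{ordinary} powers. The use of line bundles on products of elliptic curves to build badly behaved local cohomology appears in work of Cutkosky and Herzog \cite{CH}.

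The proofs are arranged as follows.
\begin{enumerate}
\item Section \ref{prelim} puts the known results for both kinds of matrices in a common notation.
\item In Section \ref{matrices} we write an invariant ideal as an intersection of ideals whose Ext modules embed in local cohomology. These separate the repeated representations, and the module structure follows. We then read off the socle degrees.
\item In Section \ref{arbitrary} we prove Theorems \ref{range} and \ref{anypower}. This section does not use Section \ref{matrices}.
\end{enumerate}

\section{Preliminaries}\label{prelim}

\subsection{Graded local duality}
Let $\omega_S=S(-N)$. For a finitely generated graded module $M$, local duality gives \cite[Lemma 2.4]{LP}
\begin{equation}\label{duality}
\Soc(H^j_\fm(M))^\vee\cong\Ext^{N-j}_S(M,\omega_S)\otimes_SS/\fm .
\end{equation}
So a minimal generator of $\Ext^{N-j}_S(M,S)$ of degree $e$ corresponds to a socle element of degree $-e-N$.

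\subsection{Representation theory}
Until the end of Section \ref{matrices} we work in one of the two matrix settings. We order weights componentwise and put $b=m+1-\theta$. In the balanced case we let $\Lambda^0=\ZZ^n_{\mathrm{dom}}$ be the set of all dominant weights. In the unbalanced case we use the pairwise disjoint sets
\[
\Lambda^s=\{\lambda\in\ZZ^n_{\mathrm{dom}}:\lambda_s\geq\theta(s-n),\ \lambda_{s+1}\leq\theta s-b\},\qquad 0\leq s\leq n,
\]
where conditions on $\lambda_0$ and $\lambda_{n+1}$ are omitted. To $\lambda\in\Lambda^s$ we attach the irreducible representation
\[
V_\lambda=\begin{cases}
\Schur_{(\lambda_1,\dots,\lambda_s,(s-n)^{m-n},\lambda_{s+1}+m-n,\dots,\lambda_n+m-n)}\CC^m\otimes\Schur_\lambda\CC^n&\theta=1,\\
\Schur_{(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)}\CC^m&\theta=2,\ m\text{ even},\\
\Schur_{(\lambda_1,\lambda_1,\dots,\lambda_s,\lambda_s,2s-2n,\lambda_{s+1},\lambda_{s+1},\dots,\lambda_n,\lambda_n)}\CC^m&\theta=2,\ m\text{ odd}.
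\end{cases}
\]
It occurs in degree $|\lambda|$ in the first two cases and in degree $|\lambda|+s-n$ in the third. We write $M_\lambda$ for the $V_\lambda$-isotypic component of a module $M$, and $e_h$ for the $h$-th unit vector.

\begin{lemma}\label{pieri}
If $\lambda\in\Lambda^s$ and $V_\mu$ occurs in $S_1\otimes V_\lambda$, then $\mu\in\Lambda^s$ and $\mu=\lambda+e_h$ for some $h$.
\end{lemma}

\begin{proof}
For $\theta=1$, Pieri's rule gives $\mu=\lambda+e_h$. If $m>n$ then $\mu_s\geq s-n\geq\mu_{s+1}$, which excludes $\mu\in\Lambda^{s'}$ for $s'\neq s$.

For $\theta=2$, Pieri's rule raises two different entries of the highest weight by one. If $m$ is odd, the entry in position $2s+1$ becomes $2s-2n$ or $2s-2n+1$. For $\mu\in\Lambda^{s'}$ this entry is at least $2s'-2n$ when $s'>s$, and at most $2s'-2n$ when $s'<s$. So $s'=s$. For either parity of $m$, the two raised entries must then form one of the repeated pairs.
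\end{proof}

\subsection{Invariant ideals}
The following facts are proved in \cite{dCEP,AdF}. We have $S=\bigoplus_xV_x$, summed over partitions $x$ with at most $n$ parts, and $V_x$ generates the ideal $\bigoplus_{x'\geq x}V_{x'}$. Moreover,
\begin{equation}\label{powers}
V_x\subseteq I_p^t\iff\sum_i\min(x_i,t)\geq pt,\qquad\quad V_x\subseteq I_p^{(t)}\iff x_p+\dots+x_n\geq t .
\end{equation}
All invariant ideals below are nonzero.

An \emph{extended partition of level $l$} is a sequence $\zeta=\langle y\rangle=(\infty^l,y_r,\dots,y_1)$, where $r=n-l$ and $0\leq y_1\leq\dots\leq y_r$ are integers. If $l<n$, we obtain $\zeta^+$ by replacing $y_r$ with $\infty$. Define
\[
\fa(\zeta)=\bigoplus_{x\not\leq\zeta}V_x,\qquad O(I)=\{\zeta:I\subseteq\fa(\zeta)\},\qquad\cZ(I)=\{\zeta\in O(I):\zeta^+\notin O(I)\}.
\]
The set $O(I)$ is closed under decreasing $\zeta$, and it does not contain $(\infty^n)$. We have $\fa(\zeta)+\fa(\zeta')=\fa(\min(\zeta,\zeta'))$.

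Every invariant ideal $I$ is a finite intersection of ideals $\fa(\zeta)$. Indeed, suppose $I$ is generated by components $V_x$ with $x_1\leq c$. If $V_x\not\subseteq I$, then replacing the entries of $x$ that are $\geq c$ by $\infty$ gives some $\zeta\geq x$ in $O(I)$, and only finitely many $\zeta$ arise this way.

If $I=\bigcap_{\zeta\in A}\fa(\zeta)$ with $A$ finite, then $O(I)$ consists of the $\zeta'$ lying below some element of $A$. Hence, if all elements of $A$ have the same level $l<n$, then
\begin{equation}\label{pure}
\cZ(I)=\{\zeta'\text{ of level }l:\zeta'\leq\zeta\text{ for some }\zeta\in A\}.
\end{equation}

\subsection{The characters of Ext modules}
For a type $\tau$ and $\lambda\in\Lambda^s$, put
\begin{equation}\label{ydef}
y_i=\theta(k_i-i)-b-\lambda_{k_i}\quad(1\leq i\leq r),\qquad\zeta_\tau(\lambda)=\langle y\rangle .
\end{equation}
The $y_i$ are weakly increasing, so $\zeta_\tau(\lambda)$ is an extended partition whenever $y_1\geq0$. Set
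\[
\Lambda_\tau(I)=\{\lambda\in\Lambda^s:\zeta_\tau(\lambda)\in\cZ(I)\}.
\]

\begin{theorem}[Raicu, Perlman]\label{char}
Let $I\supseteq J$ be invariant ideals. The image of the map
\[
\Ext^{N-j}_S(S/I,S)\longrightarrow\Ext^{N-j}_S(S/J,S)
\]
is isomorphic, as a representation, to $\bigoplus_{j(\tau)=j}\ \bigoplus_{\lambda\in\Lambda_\tau(I)\cap\Lambda_\tau(J)}V_\lambda$.
\end{theorem}

The case $I=J$ gives the character of the Ext module. Since multiplicities are finite, the map is injective whenever $\cZ(I)\subseteq\cZ(J)$.

Theorem \ref{char} restates \cite[Main Theorem, Theorem 2.5]{R18} and \cite[Theorems F and 3.3]{P21}, with the following dictionary.
\begin{itemize}
\item Their pair $(z,l)$, with $z_1=\dots=z_{l+1}$, is our $\zeta=(\infty^l,z_{l+1},\dots,z_n)$. They attach it to $I$ when some $V_x\subseteq I$ satisfies $x_i\leq z_i$ for all $i\geq l+2$, but none does so for all $i\geq l+1$. This says that $\zeta\in\cZ(I)$.
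\item In \cite{R18} one has $t_i=k_i-i$, and the condition on $\lambda_n$ becomes $k_r=n$. For $m=n$, the parameter $s$ of \cite{R18} is determined by $\lambda$ and does not affect the cohomological degree, so we drop it.
\item In \cite{P21} the weights are dual to ours. The sequence $t$ lists $k_r-r,\dots,k_1-1$ twice each, followed by $s$ if $m$ is odd.
\item The cohomological degrees match because $\sum_i(k_i-i)=\sum_{c\notin\{k_1,\dots,k_r\}}(n-c)-\binom l2$.
\end{itemize}

\subsection{Multiplication in local cohomology}

\begin{lemma}\label{surj}
Let $H=H^i_{I_p}(S)$, and let $\lambda$ and $\mu=\lambda+e_h$ both lie in $\Lambda^s$. Then $H_\mu\subseteq S_1\cdot H_\lambda$.
\end{lemma}

\begin{proof}
The stated property passes to direct sums, quotients and extensions of equivariant $S$-modules.

In the unbalanced case, $H$ has a finite filtration whose factors are simple equivariant $\mathcal D$-modules, and each factor has character $\bigoplus_{\nu\in\Lambda^{s'}}V_\nu$ for some $s'$ \cite{R16,RW14,RW16}. In these modules $V_\nu$ generates $V_{\nu'}$ whenever $\nu\leq\nu'$, by \cite[Theorems 3.1 and 4.1]{LP}.

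In the balanced case, let $f$ be the determinant or the Pfaffian. Then $H$ is a direct sum of equivariant quotients of $S_f$, by \cite[Theorem 1.6]{LR} and \cite{P20}. The module $S_f=\bigoplus_{\nu\in\Lambda^0}V_\nu$ has the property, since multiplication by a power of $f$ reduces it to the corresponding fact for $S$.
\end{proof}

\section{Generic and skew-symmetric matrices}\label{matrices}

\subsection{The $S$-module structure of Ext}
Fix $j$ and write $E(I)=\Ext^{N-j}_S(S/I,S)$. In this subsection all types satisfy $j(\tau)=j$.

\begin{theorem}\label{structure}
For each invariant ideal $I$ there is a decomposition of equivariant $S$-modules
\[
E(I)=\bigoplus_\tau M_\tau(I),\qquad M_\tau(I)\cong\bigoplus_{\lambda\in\Lambda_\tau(I)}V_\lambda ,
\]
compatible with the maps $E(I)\to E(J)$ for $I\supseteq J$. For $\lambda,\mu\in\Lambda_\tau(I)$, the component $M_\tau(I)_\lambda$ generates $M_\tau(I)_\mu$ if and only if $\lambda\leq\mu$.
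\end{theorem}

We need two lemmas. The first will separate the copies of $V_\lambda$ that belong to different types.

\begin{lemma}\label{incomp}
Let $\tau,\tau'$ have the same level and the same $s$. Let $\lambda,\mu\in\Lambda^s$, with $\mu=\lambda$ or $\mu=\lambda+e_h$. If $\zeta_{\tau'}(\mu)\leq\zeta_\tau(\lambda)$, then $\tau'=\tau$.
\end{lemma}

\begin{proof}
Since $j(\tau)=j(\tau')$, we have $\sum k_i=\sum k_i'$. If $\tau\neq\tau'$, then $k_i'>k_i$ for some $i$. We claim that $\mu_{k_i'}\leq\lambda_{k_i}$. If $\mu_{k_i'}=\lambda_{k_i'}$, this holds because $\lambda$ is dominant. Otherwise $h=k_i'$, and $\mu_{k_i'}\leq\mu_{k_i}=\lambda_{k_i}$. By \eqref{ydef}, the coordinate $y'_i$ of $\zeta_{\tau'}(\mu)$ exceeds the coordinate $y_i$ of $\zeta_\tau(\lambda)$ by $\theta(k_i'-k_i)+\lambda_{k_i}-\mu_{k_i'}>0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{span}
If $I=\fa(\zeta_1)\cap\dots\cap\fa(\zeta_q)$, where all levels are less than $n$, then $E(I)$ is the sum of the images of the modules $E(\fa(\zeta_i))$.
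\end{lemma}

\begin{proof}
We use induction on $q$. Assume that $\zeta_q$ has the smallest level, say $l$. Put $\fa=\fa(\zeta_q)$ and $\fb=\bigcap_{i<q}\fa(\zeta_i)$. Since $S$ is multiplicity-free, sums of invariant ideals distribute over intersections, so
\[
\fa+\fb=\bigcap_{i<q}\fa(\min(\zeta_i,\zeta_q)).
\]
Each $\min(\zeta_i,\zeta_q)$ has level $l$, so $\cZ(\fa+\fb)\subseteq\cZ(\fa)$ by \eqref{pure}. Hence $\Ext^\bullet_S(S/(\fa+\fb),S)\to\Ext^\bullet_S(S/\fa,S)$ is injective in every cohomological degree. The connecting maps in the long exact sequence of
\[
0\to S/I\to S/\fa\oplus S/\fb\to S/(\fa+\fb)\to0
\]
therefore vanish, and $E(\fa)\oplus E(\fb)\to E(I)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Whenever $\zeta=\zeta_\tau(\lambda)$ lies in $O(I)$, let $L_{\tau,\lambda}(I)$ be the image of $E(\fa(\zeta))_\lambda$ in $E(I)$. For $I\supseteq J$, the map $E(I)\to E(J)$ sends $L_{\tau,\lambda}(I)$ onto $L_{\tau,\lambda}(J)$.

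By \eqref{pure} and Lemma \ref{incomp}, $\tau$ is the only type with $\lambda\in\Lambda_\tau(\fa(\zeta))$. Theorem \ref{char} then shows that
\begin{equation}\label{lines}
L_{\tau,\lambda}(I)\cong V_\lambda\ \text{ if }\lambda\in\Lambda_\tau(I),\qquad L_{\tau,\lambda}(I)=0\ \text{ otherwise}.
\end{equation}
We define $M_\tau(I)=\bigoplus_\lambda L_{\tau,\lambda}(I)$.

\emph{Step 1: $E(I)=\bigoplus_\tau M_\tau(I)$ as representations.}
By \eqref{lines} and the multiplicities in Theorem \ref{char}, it suffices to show that the $L_{\tau,\lambda}(I)$ span $E(I)$. By Lemma \ref{span} we may take $I=\fa(\zeta)$. We use induction on the sum of the finite entries of $\zeta$. If $\zeta=\zeta_\tau(\lambda)$ for some $\tau$, then $E(I)_\lambda=L_{\tau,\lambda}(I)$ by definition.

Otherwise, let $\fb$ be the intersection of the $\fa(\zeta')$ over all $\zeta'<\zeta$ of the same level as $\zeta$, with $\fb=S$ if there are none. Then $\cZ(\fb)=\cZ(I)\setminus\{\zeta\}$, so $E(\fb)_\lambda\to E(I)_\lambda$ is onto by Theorem \ref{char}. Lemma \ref{span} and the induction hypothesis complete the step.

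\emph{Step 2: $M_\tau(I)$ is an $S$-submodule.}
It suffices to show that $S_1L_{\tau,\lambda}(\fa)\subseteq M_\tau(\fa)$ for $\fa=\fa(\zeta_\tau(\lambda))$, since we can then map to $E(I)$. By Lemma \ref{pieri}, this product lies in components $E(\fa)_\mu$ with $\mu=\lambda+e_h\in\Lambda^s$. By Step 1 and \eqref{pure}, such a component is spanned by those $L_{\tau',\mu}(\fa)$ for which $\tau'$ has the same level as $\tau$ and $\zeta_{\tau'}(\mu)\leq\zeta_\tau(\lambda)$. Lemma \ref{incomp} gives $\tau'=\tau$.

\emph{Step 3: if $\lambda$ and $\mu=\lambda+e_h$ lie in $\Lambda_\tau(I)$, then $L_{\tau,\mu}(I)\subseteq S_1L_{\tau,\lambda}(I)$.}
Let $l$ be the level of $\tau$, and put $\fa_c=\fa(\infty^l,c^{n-l})$. By \eqref{powers},
\[
I_{l+1}^{\,c(n-l)+1}\subseteq\fa_c\subseteq I_{l+1}^{\,c+1}.
\]
So $H=H^{N-j}_{I_{l+1}}(S)$ is the direct limit of the $E(\fa_c)$. By \eqref{pure}, the transition maps are injective, and $E(\fa)$ embeds in $H$ for $\fa=\fa(\zeta_\tau(\lambda))$.

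Steps 1 and 2 decompose $H$ into submodules $M_{\tau'}=\bigcup_cM_{\tau'}(\fa_c)$, each of them multiplicity-free. Lemma \ref{surj} applies to each summand and gives $(M_\tau)_\mu\subseteq S_1(M_\tau)_\lambda$. Since $\zeta_\tau(\mu)\leq\zeta_\tau(\lambda)$, these two components are $L_{\tau,\mu}(\fa)$ and $L_{\tau,\lambda}(\fa)$. Mapping $E(\fa)$ to $E(I)$ gives the claim.

\emph{Step 4: conclusion.}
If $M_\tau(I)_\lambda$ generates $M_\tau(I)_\mu$, then $\lambda\leq\mu$ by Lemma \ref{pieri}. Conversely, let $\lambda\leq\mu$ lie in $\Lambda_\tau(I)$. A dominant weight $\nu$ between them lies in $\Lambda^s$ and satisfies $\zeta_\tau(\mu)\leq\zeta_\tau(\nu)\leq\zeta_\tau(\lambda)$. Thus $\zeta_\tau(\nu)\in O(I)$ and $\zeta_\tau(\nu)^+\notin O(I)$, which means that $\nu\in\Lambda_\tau(I)$. We can pass from $\lambda$ to $\mu$ through dominant weights by repeatedly raising the first entry that differs from $\mu$. Step 3 applies to each move.
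\end{proof}

\subsection{Calculation of socle degrees}
For a type $\tau$ and an admissible $y$, define $\lambda(\tau,y)$ by
\begin{equation}\label{minweight}
\lambda(\tau,y)_k=\begin{cases}\theta(s-n)&k\leq s,\\ \theta(k_i-i)-b-y_i&k_{i-1}<k\leq k_i.\end{cases}
\end{equation}

\begin{corollary}\label{gens}
The space of minimal generators of $M_\tau(I)$ is $\bigoplus_yV_{\lambda(\tau,y)}$, where $y$ runs over the maximal elements of $\{y\text{ admissible}:\langle y\rangle\in\cZ(I)\}$. The summand indexed by $y$ has degree $-N-d(\tau,y)$, and
\begin{equation}\label{bound}
d(\tau,y)\geq|y|-ml\geq-m(n-1).
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{structure}, the minimal generators correspond to the minimal elements of $\Lambda_\tau(I)$. Put $w_i=y_i-\theta(k_i-i-s)$, so that \eqref{ydef} reads $\lambda_{k_i}=\theta s-b-w_i$. A vector $y\in\ZZ_{\geq0}^r$ is admissible exactly when $w_1\leq\dots\leq w_r$ and, in the unbalanced case, $w_1\geq0$. This is the condition for $y$ to arise from some $\lambda\in\Lambda^s$, and $\lambda(\tau,y)$ is then the smallest such $\lambda$. The map $y\mapsto\lambda(\tau,y)$ reverses the order, so the first claim follows.

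Since $\sum a_i=n-s$, we have $|\lambda(\tau,y)|=-b(n-s)-\sum a_iw_i$. In each of the three cases in the definition of $V_\lambda$, this gives the degree $-N+ms-\sum a_iw_i=-N-d(\tau,y)$.

For \eqref{bound}, note that $k_i-i\leq l$, $s\leq l$ and $\theta r\leq m$. In the unbalanced case $w_i\geq0$, so
\[
d(\tau,y)\geq\sum w_i-ms\geq|y|-\theta r(l-s)-ms\geq|y|-ml .
\]
In the balanced case $w_i\geq-\theta l$ and $\sum(a_i-1)=l$, so
\[
d(\tau,y)=\sum w_i+\sum(a_i-1)w_i\geq|y|-\theta rl-\theta l^2=|y|-ml.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{powers}, an extended partition $\langle y\rangle$ of level $l$ lies in $\cZ(I_p^t)$ if and only if
\[
lt+\sum_{i\leq r}\min(y_i,t)<pt\leq(l+1)t+\sum_{i<r}\min(y_i,t).
\]
These inequalities force $y_r<t$, and they are equivalent to
\[
|y|\leq(p-l)t-1\quad\text{and}\quad|y|-y_r\geq(p-l-1)t .
\]
Raising $y_r$ preserves admissibility and the second condition. So the maximal admissible $y$ are those satisfying \eqref{powercond}.

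Similarly, $\cZ(I_p^{(t)})$ consists of the $\langle y\rangle$ of level $p-1$ with $|y|\leq t-1$, and the maximal admissible ones have $|y|=t-1$. Now apply Corollary \ref{gens} and \eqref{duality}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Condition \eqref{powercond} implies $l\leq p-1$, so \eqref{bound} gives
\[
d(\tau,y)\geq(p-l)t-1-ml\geq t-1-m(p-1).
\]
Take $(k_1,\dots,k_r)=(p,\dots,n)$ and $y=(0,\dots,0,t-1)$, with $s=p-1$ in the unbalanced case. Then $j(\tau)=\dim S/I_p$. Equality holds in the unbalanced case, and also in the balanced case when $p<n$.

(2) Consider the types with $j(\tau)=j$ and $l\leq p-1$, or with $l=p-1$ for symbolic powers. If there are none, the module vanishes for all $t$. Otherwise let $P_\tau$ be the polytope defined by $0\leq x_1\leq\dots\leq x_r\leq1$ and $\sum x_i=p-l$, and put
\begin{equation}\label{slope}
\gamma=\min_\tau\ \min_{x\in P_\tau}\ \sum_ia_ix_i .
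\end{equation}
This number is rational and at least $1$. If $y$ is admissible and satisfies \eqref{powercond}, then $(y+e_r)/t\in P_\tau$. Hence $d(\tau,y)\geq\gamma t-O(1)$.

Conversely, let $x^*\in P_\tau$ attain the minimum. Since $0<p-l<r$, some $x^\circ\in P_\tau$ satisfies all the defining inequalities strictly. Fix a large constant $C$. For $t>C$, choose an integer vector $y$ with $|y|=(p-l)t-1$ that is within $2$ of $(t-C)x^*+Cx^\circ$ in each coordinate. Then $y$ is admissible, it satisfies \eqref{powercond}, and $d(\tau,y)=\gamma t+O(1)$.
\end{proof}

\section{Arbitrary homogeneous ideals}\label{arbitrary}

In this section the field $\kk$ is algebraically closed, of any characteristic.

\subsection{Linear bounds}
For a graded module $M$, write $\Gamma_d(M)=H^0(\PP^{N-1},\widetilde M(d))$. This functor is left exact.

\begin{lemma}\label{sections}
Let $G=\bigoplus_iI^i/I^{i+1}$, and let $M=\bigoplus_{i\geq0}M_i$ be a finitely generated bigraded $G$-module. Suppose that $\dim S/\fp\geq2$ for every associated prime $\fp$ of every $S$-module $M_i$. Then there is a constant $C$ such that $\Gamma_d(M_i)=0$ for $d<-C(i+1)$.
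\end{lemma}

\begin{proof}
Let $P$ be maximal among the associated primes of $M$ over $G$. Then $(0:_MP)$ is torsion-free over $G/P$, so it embeds in a finite sum of shifts of $G/P$. The quotient $M/(0:_MP)$ embeds in a finite sum of shifts of $M$, so it again satisfies the hypothesis. By Noetherian induction and left exactness, we may assume that $M=G/P$.

Then $V=\Proj M_0$ is an integral variety of positive dimension. If $M_1=0$, the claim holds because $H^0(V,\cO_V(d))=0$ for $d<0$. Otherwise $Y=\Proj_V\bigl(\bigoplus\widetilde{M_i}\bigr)$ is an integral projective variety with a surjection $\pi:Y\to V$. A nonzero element of $\Gamma_d(M_i)$ gives a nonzero section of $\cO_Y(i)\otimes\pi^*\cO_V(d)$. So this line bundle has nonnegative degree with respect to a fixed ample divisor on $Y$. The degree of $\pi^*\cO_V(1)$ is positive, since this bundle is represented by a nonzero effective divisor. Therefore $d\geq-Ci$ for a constant $C$.
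\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(1)]
We may assume $0\neq I\neq S$, so that $H^N_\fm(S/I^t)=0$. If $h$ is the greatest common divisor of the elements of $I$, then $\Ext^1_S(S/I^t,S)=h^{-t}S/S$. By \eqref{duality}, this settles $j=N-1$. The case $j=0$ is clear.

For $j=1,2$ we use, as in \cite{Zhang}, the spectral sequence $\Ext^p_S(\kk,H^q_\fm(M))\Rightarrow\Ext^{p+q}_S(\kk,M)$. If $H^0_\fm(M)=0$, it gives $\Soc(H^1_\fm(M))=\Ext^1_S(\kk,M)$ and an exact sequence
\begin{equation}\label{five}
\Ext^2_S(\kk,M)\to\Soc(H^2_\fm(M))\to\Ext^2_S(\kk,H^1_\fm(M)).
\end{equation}
By the Koszul complex, $\Ext^p_S(\kk,M')$ lies in degrees $\geq e-p$ if $M'$ lies in degrees $\geq e$. Taking $M=S/(I^t:\fm^\infty)$ settles $j=1$.

Let $j=2$. Only finitely many primes are associated to the modules $S/I^t$ \cite{Bro}. Choose a form $f$ that lies in all of those with $\dim S/\fp\leq1$ and in none of the others. Put $J_t=I^t:f^\infty$. Then $\dim J_t/I^t\leq1$, so $H^2_\fm(S/I^t)=H^2_\fm(S/J_t)$. By \eqref{five}, it suffices to prove that $\Gamma_d(S/J_t)=0$ for $d<-C't$, with $C'$ independent of $t$.

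By Swanson's theorem \cite{Sw}, there is a constant $c$ such that each $I^t$ has a primary decomposition in which every component $\mathfrak q$ contains $(\sqrt{\mathfrak q})^{ct}$. Hence $f^{ci}J_i\subseteq I^i$. So multiplication by $f^{ci}$ embeds $J_i/J_{i+1}$ in
\[
M_i=(I^i+J_{i+1})/J_{i+1}\subseteq S/J_{i+1}.
\]
The module $\bigoplus M_i$ is a quotient of $G$, and Lemma \ref{sections} applies to it. Thus $\Gamma_d(J_i/J_{i+1})=0$ for $d<-C(i+1)-ci\deg f$. The modules $J_i/J_{i+1}$ with $0\leq i<t$ filter $S/J_t$, and the claim follows.
\end{proof}

\subsection{Ext modules and sections of line bundles}
Both constructions use the following setup. Let $S$ be the multigraded coordinate ring of a product of projective spaces, so that total degree is the standard grading. Let $\omega_S$ carry its natural multigrading. Let $X$ be a smooth irreducible closed subvariety of codimension $c$, with prime ideal $J$, and put $R=S/J$. Then $\omega_R=\Ext^c_S(R,\omega_S)$ is a torsion-free $R$-module with associated sheaf $\omega_X$.

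Let $I\supsetneq J$ be a proper multihomogeneous ideal such that the sheaf of $\fa=I/J$ is $\cO_X(-D)$ for a divisor $D$. Put
\[
K_t=\Ext^{c+1}_S(S/I^t,\omega_S).
\]
Fix multihomogeneous generators of $J$. Call a multidegree $\alpha$ \emph{low} if both $\omega_R$ and $\Ext^{c+1}_S(R,\omega_S)$ vanish in degree $\alpha$.

\begin{lemma}\label{reduction}
\begin{enumerate}
\item Suppose $(K_t)_\alpha\neq0$. Then there are an integer $0\leq e<t$ and a product of $e$ generators of $J$, of multidegree $\varphi$, with the following property: if $\alpha+\varphi$ is low, then $\omega_X((t-e)D)(\alpha+\varphi)$ has a nonzero section.
\item Suppose that $\alpha$ is low and that $\omega_X(tD)(\alpha)$ has a nonzero section. Suppose also that $(\omega_R)_{\alpha+\alpha'}=H^0(X,\omega_X(\alpha+\alpha'))$ whenever $(\fa^t)_{\alpha'}\neq0$. Then $(K_t)_\alpha\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
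Let $H=H^{c+1}_I(\omega_S)$. Since $I$ has height at least $c+1$, we have $\Ext^{c+1}_S(M,\omega_S)=\Hom_S(M,H)$ for every module $M$ killed by a power of $I$. So $K_t=(0:_HI^t)$, and
\[
Y_u:=\Ext^{c+1}_S(R/\fa^u,\omega_S)=\bigl(0:_H(J+I^u)\bigr)\subseteq K_u .
\]
The sequence $0\to\fa^u\to R\to R/\fa^u\to0$ gives an exact sequence
\[
\omega_R\to\Hom_R(\fa^u,\omega_R)\to Y_u\to\Ext^{c+1}_S(R,\omega_S).
\]
Hence $Y_u$ and $\Hom_R(\fa^u,\omega_R)$ agree in low degrees.

For (1), take $0\neq\xi\in(K_t)_\alpha$, and let $e$ be maximal with $J^e\xi\neq0$. Then $e<t$, because $J\subseteq I$. Choose a product $f$ of $e$ generators with $f\xi\neq0$. This element is killed by $J$ and by $I^{t-e}$, so it lies in $Y_{t-e}$. If its degree $\alpha+\varphi$ is low, it gives a nonzero map $\fa^{t-e}\to\omega_R$ of that degree. This map is injective, as $\omega_R$ is torsion-free, and its sheafification is the required section.

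For (2), multiplication by the section is a nonzero map $\fa^t\to\omega_R$ of degree $\alpha$. So $(Y_t)_\alpha\neq0$.
\end{proof}

\subsection{Quadratic growth in five variables}
Let $S=\kk[u,v,x,y,z]$ be the coordinate ring of $\PP^1\times\PP^2$, and fix a point $o\in\PP^2$. Choose general cubics $F_0,F_1$ through $o$. They meet transversally in nine points. Every member of their pencil is integral, because the non-integral cubics through $o$ form a set of dimension $6$ in $\PP^8$.

Let $X=V(uF_0+vF_1)$, which is the blowup of $\PP^2$ at the nine points. Write $\mathsf H$ for the class of a line, $\mathsf E$ for the exceptional curve over $o$, and $\mathsf F=-K_X$ for the class of a fibre of $X\to\PP^1$. Then $\cO_X(d,a)=\cO_X(d\mathsf F+a\mathsf H)$.

Choose an integral quintic with multiplicity exactly three at $o$ that avoids the other eight points. A general quintic that is triple at $o$ will do, since for $o=(0:0:1)$ the quintic $x^3z^2+y^5$ is integral. Let $D\sim5\mathsf H-3\mathsf E$ be its strict transform, and let $\fp\subset S$ be the bihomogeneous prime ideal of $D$. The next estimate follows the argument of \cite{HT}.

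\begin{lemma}\label{surface}
Let $q\geq1$ and $\sigma\leq1$. If $L=qD+(\sigma-4q)\mathsf H+d\mathsf F$ is linearly equivalent to an effective divisor, then $\sigma=1$ and $3d\geq4q^2-q-5$.
\end{lemma}

\begin{proof}
We have $L\sim q(\mathsf H-3\mathsf E)+\sigma\mathsf H+d\mathsf F$, so
\[
L\cdot\mathsf F=3\sigma,\qquad L^2=-8q^2+2q\sigma+\sigma^2+6\sigma d .
\]
Since $\mathsf F$ is nef, $\sigma\geq0$. All fibres are integral, so $L\sim\sum m_iC_i+m_0\mathsf F$, where the $C_i$ are distinct integral curves dominating $\PP^1$, the $m_i$ are nonnegative, and $\sum_{i\geq1}m_i\leq3\sigma$.

If $\sigma=0$, this gives $L^2=0$, whereas $L^2=-8q^2$. So $\sigma=1$. Adjunction gives $C_i^2\geq-2+C_i\cdot\mathsf F\geq-1$. Hence $L^2\geq-\sum_{i\geq1}m_i^2\geq-9$, which is the stated inequality.
\end{proof}

\begin{proposition}\label{quadratic}
For every $t\geq1$, the module $H^3_\fm(S/\fp^t)$ has a nonzero socle element of degree at most $-(4t^2-13t+1)/3$.
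\end{proposition}

\begin{proof}
We apply Lemma \ref{reduction} with $c=1$ and $I=\fp$. Here $J$ is generated by one form of degree $(1,3)$, so $\omega_R=R(-1,0)$ and $\Ext^2_S(R,\omega_S)=0$. Every degree $(d,a)$ with $a<0$ is low.

Suppose $(K_t)_{(d,a)}\neq0$ with $a\leq1-4t$. Take $e$ as in Lemma \ref{reduction}(1), so that $\varphi=(e,3e)$. Since $a+3e<0$, the class
\[
(t-e)D+(a+3e)\mathsf H+(d+e-1)\mathsf F
\]
is effective. Apply Lemma \ref{surface} with $q=t-e$ and $\sigma=a+4t-e\leq1-e$. It gives
\begin{equation}\label{lowest}
e=0,\qquad a=1-4t,\qquad3(d-1)\geq4t^2-t-5 .
\end{equation}

On the other hand, $tD+(1-4t)\mathsf H$ has degree $3$ on the generic fibre, a curve of arithmetic genus one. So it becomes effective after adding $(d-1)\mathsf F$ with $d\gg0$. For $d'\geq1$ and all $a'$ we have $H^1(\PP^1\times\PP^2,\cO(d'-2,a'-3))=0$, and therefore $(\omega_R)_{(d',a')}=H^0(X,\omega_X(d',a'))$. Lemma \ref{reduction}(2) now gives $(K_t)_{(d,1-4t)}\neq0$ for $d\gg0$.

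Take the least $d$ with $(K_t)_{(d,1-4t)}\neq0$. By \eqref{lowest}, $K_t$ vanishes in degree $(d,-4t)$, and by minimality it vanishes in degree $(d-1,1-4t)$. So $K_t$ has a minimal generator of total degree $d+1-4t\geq(4t^2-13t+1)/3$. Now apply \eqref{duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(2)]
Proposition \ref{quadratic} is the case $(N,j)=(5,3)$. Suppose that $\fp\subset S$ works for $(N,j)$, and let $S'=S[w]$.

The prime $\fp S'$ works for $(N+1,j+1)$, because its Ext modules are obtained by tensoring with $S'$.

The prime $\fp'=(\fp,w)$ works for $(N+1,j)$. Indeed, $S'/\fp'^{\,t}=\bigoplus_{i<t}w^i\,S/\fp^{t-i}$ as an $S$-module. Since $w$ acts nilpotently on this module, its local cohomology over $S'$ agrees with that over $S$, and contains $H^j_\fm(S/\fp^t)$ as an $S$-summand. Let $\xi\neq0$ lie in the socle of this summand. The last nonzero element $w^i\xi$ lies in the socle over $S'$, and its degree is less than $\deg\xi+t$.

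These two operations reach every pair with $3\leq j\leq N-2$.
\end{proof}

\subsection{Growth of arbitrary polynomial order}
Let $C$ be an elliptic curve with origin $o$. The matrices $vv^T$, where $v=e_i$ or $v=e_i+e_{i'}$ with $i<i'$, form a basis of the group of symmetric integer matrices of a given size. We attach to $vv^T$ the pullback of $\cO_C(o)$ along the map $(x_i)\mapsto\sum v_ix_i$ from a power of $C$ to $C$. Extending additively gives a line bundle $L_Q$ for each symmetric integer matrix $Q$. Its pullback along $x\mapsto(w_ix)_i$ has degree $w^TQw$. We use two standard facts about abelian varieties \cite{Mum}.
\begin{itemize}
\item If $L_Q$ has a nonzero section, then it is nef, so $Q$ is positive semidefinite.
\item If $Q$ is positive definite, then $L_Q$ is ample and has a nonzero section, and $L_{3Q}$ is very ample.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{anypower}]
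\emph{The ideal.} Choose positive definite integer matrices $B_1,\dots,B_\rho$ of size $g$ that form a $\mathbb Q$-basis of the symmetric matrices and for which each $L_{B_i}$ is very ample on $C^g$. For $a\in\ZZ^\rho$ write $B(a)=\sum a_iB_i$, and let $\one=(1,\dots,1)$.

Embed $X=C\times C^g$ in $\PP^2\times\PP^{n_1}\times\dots\times\PP^{n_\rho}$ using $\cO_C(3o)$ and the $L_{B_i}$. Then $\omega_X\cong\cO_X$, and $\cO_X(d,a)$ is the bundle of the block diagonal matrix with blocks $3d$ and $B(a)$. Let $\beta$ bound all entries of the multidegrees of the generators of $J$, and put $\kappa=\beta+2$. Choose $\delta$ so that
\[
\Delta=\begin{pmatrix}\delta&e_1^T\\ e_1&\kappa B(\one)\end{pmatrix}
\]
is positive definite, and choose an effective divisor $D\in|L_\Delta|$.

Take $\eta\geq\kappa+2$ so large that $R_{(\eta,\eta\one)}=H^0(\cO_X(\eta,\eta\one))$ and $\cO_X(\eta,\eta\one)(-D)$ is globally generated. Let $\fa\subset R$ be the ideal generated by the sections of the latter bundle, and let $I\subset S$ be its preimage. For $t\gg0$, every degree $(d,a)$ with $a\leq-t\one$ is low, since the two modules in the definition are finitely generated.

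\emph{The multidegree.} Fix an integer $h>0$ such that $hQ\in\bigoplus\ZZ B_i$ for every symmetric integer matrix $Q$ of size $g$. For a small constant $\epsilon>0$, put $\nu=\lfloor\sqrt{\epsilon t}\rfloor$. Let $U$ be the $g\times g$ matrix with $1$ on the diagonal, $-\nu$ just above it, and $0$ elsewhere. Write
\[
Q=hU^TU=B(q),\qquad w=(\nu^{g-1},\dots,\nu,1)^T .
\]
The entries of $Q$ are $O(\nu^2)$. So we can fix $\epsilon$ such that $|q_i|\leq t$ for all $i$ and all $t\gg0$. We have $Uw=e_g$, so $w^TQw=h$. Since $|w|\to\infty$, for $t\gg0$ we get
\begin{equation}\label{thin}
w^TQw<w^TB_iw\quad\text{for all }i .
\end{equation}
Put $a=q-\kappa t\one$, and assume from now on that $t\gg0$.

\emph{Vanishing.} Suppose $(K_t)_{(d,a')}\neq0$ with $a'\leq a$. Take $e$ and $\varphi=(d'',a'')$ as in Lemma \ref{reduction}(1). Then $a''\leq e\beta\one$, so $a'+a''\leq-t\one$, and the degree $(d+d'',a'+a'')$ is low. Hence the matrix of $\cO_X((t-e)D)(d+d'',a'+a'')$ is positive semidefinite. Its lower right block is
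\[
Q-B(a-a'+e\kappa\one-a'').
\]
The integer vector $a-a'+e\kappa\one-a''$ has nonnegative entries, so it is zero by \eqref{thin}. Thus $e=0$ and $a'=a$, and the matrix is
\begin{equation}\label{matrix}
\begin{pmatrix}3d+t\delta&te_1^T\\ te_1&Q\end{pmatrix}.
\end{equation}
Restricting this form to the span of $(1,0)$ and $(0,w)$ and taking the determinant gives
\begin{equation}\label{big}
h(3d+t\delta)\geq t^2\nu^{2g-2}.
\end{equation}

\emph{Nonvanishing.} For $d\gg0$ the matrix \eqref{matrix} is positive definite, so $\cO_X(tD)(d,a)$ has a nonzero section. If $(\fa^t)_{\alpha'}\neq0$, then all entries of $\alpha'$ are at least $t\eta$, so all entries of $(d,a)+\alpha'$ are at least $t$. In such degrees $\omega_R$ agrees with the sections of $\omega_X$. Lemma \ref{reduction}(2) gives $(K_t)_{(d,a)}\neq0$.

\emph{Conclusion.} Take the least $d$ with $(K_t)_{(d,a)}\neq0$. Then $K_t$ vanishes in degree $(d-1,a)$ and in each degree $(d,a-e_i)$, so it has a minimal generator of degree $(d,a)$. By \eqref{big}, the total degree of this generator is at least $t^2\nu^{2g-2}/(3h)-O(t)$. Since $\nu^2\sim\epsilon t$, this is at least $\gamma t^{g+1}$ for some $\gamma>0$. Now apply \eqref{duality} with $j=N-c-1$.
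\end{proof}

\begin{remark}\label{polybound}
For a fixed ideal, the growth cannot be faster than polynomial. By \cite{CHT,Kod}, the shifts in the minimal free resolution of $S/I^t$ are $O(t)$, so its ranks are bounded by a polynomial in $t$. For fixed $N$, Hermann's bound \cite{Her} on the degrees of generators of the kernel of a polynomial matrix is polynomial in the size of the matrix and in the degrees of its entries. Applied to the dual of the resolution, it bounds the degrees of the generators of $\Ext^\bullet_S(S/I^t,S)$ by a polynomial in $t$. Theorem \ref{anypower} shows that the degree of this polynomial cannot be bounded independently of $N$.
\end{remark}

\end{document}
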